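# A counting proof of the classification of atomic weak $L^p$ spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Leung's isomorphic classification of weak $L^p$ spaces over purely atomic measure spaces. When there are uncountably many atoms, one function is a complete invariant: the number of atoms of mass at most $t$, taken up to countable sets and dilation of $t$. The same function decides which of these spaces embed in which. The proof also covers countably generated $\sigma$-finite measures, and it assumes no earlier classification result for weak $L^p$.

## 1. Results and previous work

Scalars are real and $1<p,r<\infty$. The space $L^{p,\infty}(\mu)$ consists of the measurable functions with
$$\|f\|^p=\sup_{c>0}\,c\,\mu\{|f|^p>c\}<\infty. \tag{1}$$
This quasi-norm is equivalent to a Banach space norm. For a purely atomic measure the space is $X(w)=\ell^{p,\infty}(\Gamma,w)$, where $\Gamma$ is the set of atoms of finite mass and $w:\Gamma\to(0,\infty)$ gives their masses. We write $w(A)=\sum_{\gamma\in A}w(\gamma)$. For a cardinal $\lambda$, the space $\ell^{p,\infty}(\lambda)$ has $\lambda$ atoms of mass $1$, and $\ell^{p,\infty}=\ell^{p,\infty}(\aleph_0)$.

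We write $V\sim W$ if $V$ and $W$ are isomorphic, and $V\prec W$ if $V$ is isomorphic to a complemented subspace of $W$.

Define the *levels* and the *profile* of $w$ by
$$\Gamma_n=\{\gamma:2^{n-1}<w(\gamma)\le 2^n\},\qquad N_w(n)=\aleph_0+|\{\gamma:w(\gamma)\le2^n\}|\qquad(n\in\mathbb Z).$$
Write $N\lesssim N'$ if there is an integer $k\ge0$ with $N(n)\le N'(n+k)$ for all $n$. Call $N$ and $N'$ *equivalent* if $N\lesssim N'\lesssim N$.

**Theorem.** Let $(\Gamma,w)$ and $(\Delta,v)$ be weighted sets.

**(a)** Let $\Gamma$ be countably infinite. Then $X(w)\sim\ell^\infty$ if $\sup_n|\Gamma_n|$ is finite, and $X(w)\sim\ell^{p,\infty}$ otherwise. These two spaces are not isomorphic.

**(b)** Let $\Gamma$ and $\Delta$ be uncountable. Then
$$X(w)\text{ embeds in }X(v)\iff X(w)\prec X(v)\iff N_w\lesssim N_v.$$
Moreover, $X(w)\sim X(v)$ if and only if $N_w$ and $N_v$ are equivalent.

**(c)** If $\ell^{p,\infty}(\Gamma,w)$ embeds in $\ell^{r,\infty}(\Delta,v)$, then $|\Gamma|\le|\Delta|$. If $\Gamma$ is also uncountable, then $p=r$.

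**(d)** Let $\mu$ be $\sigma$-finite and countably generated modulo null sets. If $L^{p,\infty}(\mu)$ is infinite dimensional, it is isomorphic to $\ell^\infty$ or to $\ell^{p,\infty}$.

Leung states the uncountable classification as a list. Fix an uncountable cardinal $\lambda$. Call $\pi=(\pi_n)_{n\ge0}$ *admissible* if it is a nondecreasing sequence of cardinals less than $\lambda$ with supremum $\lambda$. Let $E(\pi)$ be the space with $\pi_n$ atoms of mass $2^n$ for each $n\ge0$. Let $F(\kappa)$ be the space with $\kappa$ atoms of mass $2^{-n}$ for each $n\ge1$.

**Corollary (Leung).** If $|\Gamma|=\lambda$, then $X(w)$ is isomorphic to a space of exactly one of the following five types, where $\pi$ is admissible and $\aleph_0<\kappa<\lambda$. The last two columns record the profiles.

| Type | Space | $N(n)$ for $n<0$ | $N(n)$ for $n\ge0$ |
|---|---|---|---|
| 1 | $\ell^{p,\infty}(\lambda)$ | $\aleph_0$ | $\lambda$ |
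| 2 | $E(\pi)$ | $\aleph_0$ | $\max(\aleph_0,\pi_n)$ |
| 3 | $F(\lambda)$ | $\lambda$ | $\lambda$ |
| 4 | $\ell^{p,\infty}(\lambda)\oplus F(\kappa)$ | $\kappa$ | $\lambda$ |
| 5 | $E(\pi)\oplus F(\kappa)$ | $\kappa$ | $\max(\kappa,\pi_n)$ |

Two spaces of the same type are isomorphic if and only if $\kappa=\kappa'$ (types 4 and 5) and there is $k$ with $\pi_n\le\pi'_{n+k}\le\pi_{n+2k}$ for all $n\ge0$ (types 2 and 5).

### Previous work

Parts (a) and (d), part (c) for isomorphisms, and the Corollary are due to Leung [2, Theorems 6, 7, 11, 12, 18, 19, 23–25]. His is the only proof I know. The later papers [3] and [4] treat nonatomic measures and the spaces $L_{p,q}$ with $q<\infty$, respectively.

The proof in [2] relies on the theorem of [1] that $\ell^{p,\infty}\sim L^{p,\infty}[0,1]\sim L^{p,\infty}[0,\infty)$. It classifies small and large atoms separately and reduces their six combinations to five types. It then distinguishes the types and their parameters by a transfinite disjointification and a series of nonembedding arguments.

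### What is new

The profile criterion (b) is not stated in [2]. Each direction has a single direct proof.

* **Necessity (§3).** After discarding countably many atoms, the norms of their images under an embedding are detected at only finitely many heights (Lemma 1). This gives a countable-to-one map between atoms that increases mass by a bounded factor, and counting finishes the proof. It replaces the transfinite induction and the separate nonembedding arguments in [2, Proposition 10, Lemmas 20–22, Theorems 23–25].
* **Sufficiency (§5).** One regrouping of atoms gives a normal form for all the uncountable spaces (Lemma 4). It replaces [2, Proposition 8, Lemmas 13–14, Propositions 15–17] and the case analysis of [2, Theorem 18].
* **The countable case (§4).** One limit of averages (Lemma 2) removes the dependence on [1] and on Carathéodory's isomorphism theorem. The main theorem of [1] is reproved along the way.

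Several devices are Leung's. From [2] I take dyadic rounding, gluing atoms, the use of the decomposition method, the sign argument and pigeonholing in §3, and the test vector in Lemma 1 (see his Lemma 21). Lemma 3 merges his Propositions 4 and 5. Successive averages and ultrafilter limits both occur in [1], at different steps.

## 2. Standard tools

**Scaling and rounding.** Multiplying a measure by a constant gives an isometric space. Rounding each mass up to a power of $2$ changes (1) by a factor of at most $2$, and changes neither levels nor profile. So we assume that $w=2^n$ on $\Gamma_n$, and likewise for $v$. A finite partition of the underlying set decomposes the space as a direct sum.

**Gluing.** Put $q=p/(p-1)$. For the measures considered here, the usual norm
$$\|f\|_*=\sup_{0<\mu(A)<\infty}\mu(A)^{-1/q}\int_A|f|\,d\mu$$
satisfies $\|f\|\le\|f\|_*\le q\|f\|$. Let $(A_i)_{i\in I}$ be disjoint sets of finite positive measures $u(i)$. Then $X(u)\prec L^{p,\infty}(\mu)$, with constants depending only on $p$. Indeed, $x\mapsto\sum_i x(i)1_{A_i}$ preserves distributions. Averaging over the $A_i$ is a left inverse, and it is contractive for $\|\cdot\|_*$.

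**Pełczyński's decomposition method** [5, p. 54]. If $V\prec W\prec V$, then $V\sim W$, provided that either both spaces are isomorphic to their squares or $V\sim(V\oplus V\oplus\cdots)_\infty$.

**The Dunford–Pettis property of $\ell^\infty$** [6, §II.9]. Every weakly compact operator from $\ell^\infty$ to a Banach space sends weakly null sequences to norm null sequences. As in [2], this is used only to distinguish $\ell^\infty$ from $\ell^{p,\infty}$.

## 3. From an embedding to a map between atoms

We prove (c) and the necessity of the profile conditions in (b). For countable $\Gamma$, part (c) follows by comparing dimensions. So let $\Gamma$ be uncountable, and let $T:\ell^{p,\infty}(\Gamma,w)\to\ell^{r,\infty}(\Delta,v)$ be an embedding. Scale $T$ so that, for some $K$,
$$2\|x\|^r<\|Tx\|^r\le K\|x\|^r\qquad(x\ne0). \tag{2}$$
Put $y_\gamma=T1_{\{\gamma\}}$.

**Supports.** Each $y_\gamma$ has countable support, since the sets $\{|y_\gamma|>1/m\}$ have finite mass. Also, each $\delta\in\Delta$ lies in only countably many of these supports. To see this, take a finite $A\subset\Gamma_n$ and apply (2) to $\sum_{\gamma\in A}\operatorname{sgn}(y_\gamma(\delta))1_{\{\gamma\}}$. This gives
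$$v(\delta)^{1/r}\sum_{\gamma\in A}|y_\gamma(\delta)|\le K^{1/r}(2^n|A|)^{1/p}.$$
As $p>1$, for each $n$ and $\varepsilon>0$ only finitely many $\gamma\in\Gamma_n$ satisfy $|y_\gamma(\delta)|>\varepsilon$.

Thus each support meets only countably many others. Choosing points one at a time, we obtain:

$(*)$ *From finitely many uncountable subsets of $\Gamma$ one can choose any prescribed finite numbers of points so that all the corresponding $y_\gamma$ have disjoint supports.*

**Heights.** Restricting $c$ in (1) to powers of $2$ loses a factor of at most $2$. By (2), we can therefore choose for each $\gamma$ a *height* $h(\gamma)\in\{2^j:j\in\mathbb Z\}$ with
$$h(\gamma)\,v\{|y_\gamma|^r>h(\gamma)\}>w(\gamma)^{r/p}. \tag{3}$$
Choose also a point $\varphi(\gamma)\in\Delta$ at which $|y_\gamma|^r>h(\gamma)$. Since $\varphi(\gamma)$ lies in the support of $y_\gamma$, the map $\varphi$ is countable-to-one. As $\Gamma$ is uncountable, $|\Gamma|\le|\Delta|$.

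Partition $\Gamma$ into countably many *classes* according to the pair $(w(\gamma),h(\gamma))$. Let $\Gamma'$ be the union of the uncountable classes. Then $\Gamma\setminus\Gamma'$ is countable.

Fix an uncountable class, whose atoms have mass $a$, say. By $(*)$ it contains a set $A$ of $m$ points with disjoint images. Distribution functions of disjoint functions add, so (3) and (2) give
$$ma^{r/p}\le\|T1_A\|^r\le Kma^{r/p}.$$
But $\|1_A\|^r=(ma)^{r/p}$ and $m$ is arbitrary, so (2) forces $r=p$. This proves (c).

**Lemma 1.** *The function $h$ takes at most $2K$ values on $\Gamma'$.*

*Proof.* Take $l$ uncountable classes with distinct heights $h_1,\dots,h_l$, and let $a_i$ be the mass of an atom in the $i$th class. Choose $M>0$ so that all the numbers $Mh_i/a_i$ are integers. By $(*)$ we can choose a finite set $A_i$ in the $i$th class with $w(A_i)=Mh_i$, so that all the chosen points have disjoint images. Put
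$$x=\sum_{i=1}^l h_i^{-1/p}1_{A_i}.$$
Since the $h_i$ are distinct powers of $2$,
$$\|x\|^p=\sup_{c>0}\ cM\sum_{h_i<1/c}h_i\le2M.$$
By disjointness and (3),
$$\|Tx\|^p\ge v\{|Tx|^p>1\}=\sum_{i=1}^l\sum_{\gamma\in A_i}v\{|y_\gamma|^p>h_i\}\ge\sum_{i=1}^l\frac{w(A_i)}{h_i}=lM.$$
Now (2) gives $l\le2K$. ∎

In particular, there is $\eta>0$ with $h\ge\eta$ on $\Gamma'$. Hence
$$\eta\,v(\varphi(\gamma))\le\|y_\gamma\|^p\le Kw(\gamma)\qquad(\gamma\in\Gamma').$$
Choose $k\ge0$ with $2^k\ge K/\eta$. For every $n$, the countable-to-one map $\varphi$ sends $\Gamma'\cap\{w\le2^n\}$ into $\{v\le2^{n+k}\}$. Therefore
$$N_w(n)\le N_v(n+k).$$
So an embedding forces $N_w\lesssim N_v$, and an isomorphism forces equivalent profiles.

## 4. The countable case

Let $(m_j)_{j\ge1}$ list every positive integer infinitely often, and put
$$Y=\Big(\bigoplus_j\ell^{p,\infty}(m_j)\Big)_\infty .$$
Reindexing gives $Y\sim(Y\oplus Y\oplus\cdots)_\infty$. So $Y\prec V\prec Y$ implies $V\sim Y$.

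**Lemma 2.** *If $\mu$ is $\sigma$-finite and countably generated, then $L^{p,\infty}(\mu)\prec Y$.*

*Proof.* Choose finite rings $\mathcal R_1\subset\mathcal R_2\subset\cdots$ of sets of finite measure whose members together cover the space and generate the $\sigma$-algebra modulo null sets. Let $Z_n$ be the span of the indicators of the sets in $\mathcal R_n$, and let $P_n$ be the averaging projection onto $Z_n$.

Each $Z_n$ is the weak $L^p$ space of a finite weighted set. After rounding and scaling, its masses are integers. Gluing then gives $Z_n\prec\ell^{p,\infty}(m)$ for some $m$, with constants independent of $n$. Hence $Z=(\bigoplus_nZ_n)_\infty\prec Y$.

It remains to find a left inverse for the bounded map $J:L^{p,\infty}(\mu)\to Z$ given by $Jf=(P_nf)_n$. Fix a free ultrafilter $\mathcal U$. For $(g_n)\in Z$, define $g=Q((g_n))$ by
$$\int_Ag\,d\mu=\lim_{\mathcal U}\int_Ag_n\,d\mu\qquad(\mu(A)<\infty).$$
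For an atomic measure, $g$ is just the coordinatewise limit. In general, the right side is additive in $A$ and has modulus at most $\mu(A)^{1/q}\sup_n\|g_n\|_*$. It is therefore countably additive and absolutely continuous on each set of finite measure, and the Radon–Nikodym theorem supplies $g$.

Splitting $A$ according to the sign of $g$ shows that $\|g\|_*\le\sup_n\|g_n\|_*$, so the linear map $Q$ is bounded. If $A\in\mathcal R_k$, then $\int_AP_nf=\int_Af$ for all $n\ge k$. Thus $QJf$ and $f$ have the same integrals over a generating ring, and $QJf=f$. ∎

**Lemma 3.** *Let $\Gamma$ be partitioned into finite blocks $B_j$. Suppose that, of any two blocks, one has each of its atoms at least twice as heavy as the whole of the other. Then $X(w)\sim(\bigoplus_jX(w|_{B_j}))_\infty$.*

*Proof.* For a finite set $A$, any two of the nonzero numbers $w(A\cap B_j)$ differ by a factor of at least $2$. So $w(A)\le2\max_jw(A\cap B_j)$. Applying this to the finite subsets of $\{|x|^p>c\}$ gives, for every function $x$,
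$$\sup_j\|x1_{B_j}\|^p\le\|x\|^p\le2\sup_j\|x1_{B_j}\|^p. \qquad ∎$$

**Proof of (a).** If $\sup_n|\Gamma_n|$ is finite, split $\Gamma$ into finitely many sets on each of which $w$ is injective. Lemma 3 applies to each of them with singleton blocks. Hence $X(w)\sim\ell^\infty$.

Otherwise we claim that $Y\prec X(w)$. If some level is infinite, we can glue its atoms into infinitely many atoms at every higher level. So we may assume that $\limsup_{|n|\to\infty}|\Gamma_n|=\infty$, which is automatic if all levels are finite. Choose successively sets $B_j\subset\Gamma_{n_j}$ with $|B_j|=m_j$, taking $|n_j|$ so large that
$$2^{|n_j-n_i|}\ge2\max(m_i,m_j)\qquad(i<j).$$
By Lemma 3, the functions supported on $\bigcup_jB_j$ form a complemented copy of $Y$. This proves the claim, and Lemma 2 now gives $X(w)\sim Y$. Taking $w\equiv1$ shows that $Y\sim\ell^{p,\infty}$.

Finally, the inclusions $\ell^p\to\ell^{p,\infty}\to\ell^{2p}$ are bounded. The first shows that the unit vectors are weakly null in $\ell^{p,\infty}$. The second is weakly compact and sends them to vectors of norm $1$. So $\ell^{p,\infty}$ fails the Dunford–Pettis property and is not isomorphic to $\ell^\infty$. ∎

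**Proof of (d).** If $\mu$ is purely atomic, apply (a). Otherwise there is an atomless set of finite positive measure, which we scale to have measure $2=\sum_{n\ge1}n2^{-n}$. Split it into $n$ sets of measure $2^{-n}$ for each $n\ge1$. Gluing and (a) give $Y\prec L^{p,\infty}(\mu)$. By Lemma 2, $L^{p,\infty}(\mu)\sim Y\sim\ell^{p,\infty}$. ∎

## 5. The profile determines the space

For a sequence $\alpha=(\alpha_n)_{n\in\mathbb Z}$ of infinite cardinals, let $S(\alpha)$ be the space with $\alpha_n$ atoms of mass $2^n$. Splitting every level into two parts of the same cardinality shows that $S(\alpha)$ is isomorphic to its square.

**Lemma 4.** *If $\Gamma$ is uncountable, then $X(w)\sim S(N_w)$.*

*Proof.* Some level is infinite, and adding countably many atoms to it does not change its cardinality. So $X(w)\sim X(w)\oplus\ell^{p,\infty}$. By (a), we may replace the last summand by the space with $\aleph_0$ atoms at every level. Thus $X(w)\sim S(\alpha)$, where
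$$\alpha_n=\aleph_0+|\Gamma_n|,\qquad N_w(n)=\sum_{j\le n}\alpha_j.$$

Since $\alpha_n\le N_w(n)$, we have $S(\alpha)\prec S(N_w)$. Conversely, as $\alpha_j$ is infinite, we can partition the $j$th level of $S(\alpha)$ into $\alpha_j$ blocks of size $2^{n-j}$ for each $n\ge j$. Doing this for every $j$ produces exactly $\sum_{j\le n}\alpha_j=N_w(n)$ blocks of mass $2^n$. Gluing gives $S(N_w)\prec S(\alpha)$, and the decomposition method finishes the proof. ∎

**Proof of (b).** Necessity was proved in §3. Suppose that $N_w(n)\le N_v(n+k)$ for all $n$. Multiplying all masses by $2^k$ identifies $S(N_w)$ with the functions supported on a subset of the atoms of $S(N_v)$. So $S(N_w)\prec S(N_v)$. If the profiles are equivalent, the reverse relation also holds, and the decomposition method gives $S(N_w)\sim S(N_v)$. Lemma 4 transfers both conclusions to $X(w)$ and $X(v)$. ∎

## 6. Proof of the Corollary

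By (b), we only have to compare profiles. The function $N_w$ is nondecreasing with supremum $\lambda$. Cardinals are well ordered, so after a shift $N_w$ equals its minimum for all $n<0$.

If $N_w$ attains $\lambda$, it is equivalent to the profile of type 1, 3 or 4, according as its minimum is $\aleph_0$, is $\lambda$, or lies strictly between them. Otherwise it is the profile of type 2 or 5 with $\pi_n=N_w(n)$.

Equivalent profiles have the same minimum, and either both attain $\lambda$ or neither does. This separates the five types and determines $\kappa$.

Finally, take two profiles $N,N'$, both of type 2, or both of type 5 with the same $\kappa$. For all large $n$ they equal $\pi_n$ and $\pi'_n$. So $N\lesssim N'$ gives $\pi_n\le\pi'_{n+k}$ for all large $n$, and hence for all $n\ge0$ after increasing $k$. The converse is immediate from the table. By monotonicity, having such inequalities in both directions is the same as having one $k$ with $\pi_n\le\pi'_{n+k}\le\pi_{n+2k}$ for all $n\ge0$. ∎

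## References

1. D. H. Leung, *Isomorphism of certain weak $L^p$ spaces*, Studia Math. 104 (1993), 151–160; arXiv:math/9201237.
2. D. H. Leung, *Isomorphic classification of atomic weak $L^p$ spaces*, arXiv:math/9408208 (1994).
3. D. H. Leung, *Purely non-atomic weak $L^p$ spaces*, Studia Math. 122 (1997), 55–66; arXiv:math/9607208.
4. J. Huang and F. Sukochev, *Isomorphic classification of $L_{p,q}$-spaces, II*, arXiv:2008.11399 (2020).
5. J. Lindenstrauss and L. Tzafriri, *Classical Banach Spaces I*, Springer, 1977.
6. H. H. Schaefer, *Banach Lattices and Positive Operators*, Springer, 1974.
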